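\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\mix}{\text{\normalfont mix}}
\newcommand{\tv}[1]{\lVert #1 \rVert_{\text{\normalfont TV}}}

\title{A short proof of the continuum limit and mixing times\\
of two jamming run-and-tumble particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two run-and-tumble particles that block each other on a ring are a basic
model of clustering in active matter. Guillin, Hahn and Michel proved that
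the lattice versions of this model converge, together with their invariant
measures, to a piecewise deterministic process that spends a positive
fraction of its time jammed. They also found the order of its mixing time in
all parameters. We give a short, self-contained proof of their theorem. The
continuum limit follows from a pathwise inequality for the squared distance
between the two processes. Ergodicity and both bounds on the mixing time
follow from the variance of one martingale, which is linear in the position
and the velocities. The same computation covers instantaneous and finite
tumbles, and the persistent and diffusive regimes.
\end{abstract}

\bigskip
\noindent{\bf Keywords:} run-and-tumble particles, jamming, continuum limit,
martingale, coupling, mixing time.

\section{Introduction, models and main results}

\subsection{Introduction}

A run-and-tumble particle (RTP) keeps its velocity for a random time and then
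chooses a new one. When two such particles meet head-on, they stay in contact
until one of them turns away. This jamming is an elementary mechanism for the
clustering seen in active matter~\cite{CT15}. Slowman, Evans and Blythe
computed the invariant measure of two RTPs on a periodic lattice, with
instantaneous tumbles~\cite{SEB16} and with tumbles of finite
duration~\cite{SEB17}. They found that jammed states keep a positive mass as
the lattice spacing vanishes. Hahn, Guillin and Michel~\cite{HGM23} later
derived the invariant measure directly in continuous space, for general
tumbling mechanisms.

Relaxation to this measure was first studied by spectral
methods~\cite{MBE19,DDK20}. Guillin, Hahn and Michel~\cite{GHM24} then
obtained matching non-asymptotic bounds on the mixing time, and justified the
passage from the lattice to the continuum. Subsequent work treats attractive
potentials on the line~\cite{Hah25} and, for instantaneous tumbles, relaxation
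in $L^2$ by hypocoercivity~\cite{EGHLM25}. As far as we know,
\cite{GHM24} contains the only proof of its main theorem, and this proof has
several separate parts. The continuum limit is obtained by folding a walk on
$\mathbb Z$ onto the lattice and summing errors over the velocity changes. The
upper bound on the mixing time uses differential equations for a hitting time
when tumbles are instantaneous, and an excursion decomposition with fourth
moments when they are not. Another argument gives ergodicity uniformly in the
lattice spacing. The lower bound treats two regimes separately and uses the
explicit invariant measure.

The present paper proves the whole theorem from two observations. First,
jamming is a projection onto an interval, so it cannot increase the distance
to a point of that interval. This gives the continuum limit. Second, the
relative velocity $v$ is an eigenfunction of the velocity generator, with
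eigenvalue $-\lambda$. If $S$ is the relative displacement in the absence of
jamming, then $\lambda S+v$ is a martingale, and its variance grows at a rate
known up to a factor $2$. This bounds the exit times of $S$ from above and
from below. The lower bound on the mixing time then follows by the pigeonhole
principle, with no information on the invariant measure.

Several ideas are borrowed. From~\cite{GHM24} we keep the coupling through
common velocities, the comparison with $S$, and Lemma~\ref{lem:merge} below,
which is a form of Lemmas~3 and~10 there. Such monotone couplings appear
in~\cite{LMT96}. The squared-distance estimate follows Tanaka's argument for
reflection in convex sets~\cite{Tan79}. Correcting an additive functional
into a martingale is a classical device~\cite{KV86}, and the pigeonhole step is
a variant of the diameter bound~\cite[Section~7.1]{LPW09}. No result of these
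works is assumed. We use Dynkin's formula, optional stopping, Banach's fixed
point theorem, and Doob's inequality
$\P(\sup_{t\le T}Z(t)\ge a)\le \E Z(T)/a$ for nonnegative c\`adl\`ag
submartingales.

\subsection{Models and main results}

\subsubsection{Discrete process}

The velocities $\sigma^1,\sigma^2$ are independent Markov jump processes with
the same rates $q$, of one of two kinds.
\begin{itemize}
\item \emph{Instantaneous tumble:} the states are $\pm1$, and
$q(\pm1,\mp1)=\omega>0$.
\item \emph{Finite tumble:} the states are $0,\pm1$, with
$q(\pm1,0)=\alpha>0$ and $q(0,\pm1)=\beta/2>0$.
\end{itemize}
Let $\Sigma$ and $\Q$ be the state space and the generator of
$\sigma=(\sigma^1,\sigma^2)$. Fix the length $\ell>0$ of the ring and set
\[
u_1=-\sigma^1,\qquad u_2=\sigma^2,\qquad v=u_1+u_2,\qquad
\Pi(z)=\max(0,\min(\ell,z)).
\]

\begin{definition}[Discrete process]
Let $L\ge2$ and $h=\ell/(L-1)$. Let $N_1,N_2$ be independent Poisson clocks of
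rate $1/h$, independent of $\sigma$. The separation
$x^h\in\{0,h,\dots,\ell\}$ is constant between rings. When $N_i$ rings at
time $t$,
\[
x^h(t)=\Pi\big(x^h(t-)+h\,u_i(t-)\big).
\]
The process $X^h=(x^h,\sigma)$ is called the DITP (resp.\ DFTP) for
instantaneous (resp.\ finite) tumbles.
\end{definition}

In the notation of~\cite{GHM24}, $x^h=i_L(y^L)$ and $1/h=\gamma_L$.

\subsubsection{Continuous process}

\begin{definition}[Continuous process]
Let $0=T_0<T_1<\cdots$ be the jump times of $\sigma$. Given
$x(0)\in[0,\ell]$, set
\[
x(t)=\Pi\big(x(T_k)+v(T_k)(t-T_k)\big)\quad\text{for }t\in[T_k,T_{k+1}].
\]
The piecewise deterministic Markov process $X=(x,\sigma)$ is called the CITP
(resp.\ CFTP) for instantaneous (resp.\ finite) tumbles.
\end{definition}

We regard $X$ as the case $h=0$ of $X^h$. Thus $h$ ranges over $0$ and the
numbers $\ell/(L-1)$, and the superscript is dropped when $h=0$. The semigroup
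of $X^h$ is $(P^h_t)$. We write $\tv{\mu-\mu'}=\sup_A|\mu(A)-\mu'(A)|$, and
$W_1$ for the Wasserstein distance on $[0,\ell]\times\Sigma\subset\mathbb R^3$.

\subsubsection{Main results}

The tumbling mechanism enters the estimates through two constants,
\[
(\lambda,m)=
\begin{cases}
(2\omega,\ 4\omega)&\text{for instantaneous tumbles},\\
(\alpha,\ \min(\alpha,\beta))&\text{for finite tumbles},
\end{cases}
\qquad\text{and we set}\qquad
\Theta=\frac{(1+\lambda\ell)^2}{m}.
\]
Note that $m\le2\lambda$. The time $\Theta$ lies between $1/4$ and $2$ times
\begin{equation}\label{eq:order}
\frac1\omega\,(1+\omega^2\ell^2),\qquad\text{resp.}\qquad
\Big(\frac1\alpha+\frac1\beta\Big)(1+\alpha^2\ell^2).
\end{equation}
The following is Theorem~1 of~\cite{GHM24}, with explicit constants.

\begin{thm}\label{thm:main}
For both kinds of tumbles and all values of the parameters, the following
hold.
\begin{enumerate}[label={\normalfont(\arabic*)}]
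\item If $X^h$ and $X$ have the same velocities and $|x^h(0)-x(0)|\le h$, then
for all $T,\epsilon>0$
\[
\P\Big(\sup_{t\le T}|x^h(t)-x(t)|\ge\epsilon\Big)\le\frac{h^2+2hT}{\epsilon^2}.
\]
In particular $X^h\to X$ in law in the Skorokhod space $\mathcal D[0,\infty)$
as $L\to\infty$.
\item Every $X^h$, including $X$, has a unique invariant probability $\pi^h$,
and
\[
\sup_\mu\tv{\mu P^h_t-\pi^h}\le2^{-\lfloor t/(10\Theta)\rfloor}
\quad\text{for all }t\ge0.
\]
Moreover $W_1(\pi^h,\pi)=O\big(\sqrt{\log L/L}\big)$ as $L\to\infty$.
\item The measure $\pi$ has an atom at $(0,\sigma)$ whenever $v(\sigma)\le0$,
and at $(\ell,\sigma)$ whenever $v(\sigma)\ge0$.
\item Let
$t_\mix(\epsilon)=\inf\{t\ge0:\sup_\mu\tv{\mu P_t-\pi}\le\epsilon\}$. For all
$\epsilon\in(0,1)$,
\[
\frac{(1-\epsilon)^3}{288}\,\Theta\ \le\ t_\mix(\epsilon)\ \le\
10\,\lceil\log_2(1/\epsilon)\rceil\,\Theta .
\]
Hence the mixing times of the CITP and the CFTP have the
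orders~\eqref{eq:order}.
\end{enumerate}
\end{thm}

A probability is at most its square root, so (1) also gives the bound
$(h+\sqrt{2hT})/\epsilon$. This implies the bound
of~\cite[Theorem~2]{GHM24}, which is
$\big(h+8\sqrt{hT(\eta^2T^2+3\eta T+1)}\big)/\epsilon$ with $\eta=2\omega$
(resp.\ $2\max(\alpha,\beta)$). Points (2) and (4) contain Proposition~5,
Corollary~1 and Theorem~3 of that paper.

\subsubsection{Plan of the paper}

Section~\ref{sec:free} introduces the martingale and estimates exit times.
Section~\ref{sec:limit} proves points (1)--(3), and Section~\ref{sec:mix}
proves point (4). The appendix, which the proof of Theorem~\ref{thm:main} does
not use, recovers the known formula for $\pi$.

\section{A martingale for the free displacement}\label{sec:free}

Without jamming, the separation would change during $[0,t]$ by
\[
S(t)=\int_0^tv(s)\,ds\quad\text{if }h=0,\qquad\qquad
S(t)=h\sum_{i=1,2}\int_0^tu_i(s-)\,dN_i(s)\quad\text{if }h>0.
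\]
For $\delta>0$ let $\tau_\delta=\inf\{t\ge0:|S(t)|\ge\delta\}$.

\begin{lem}[Exit times]\label{lem:exit}
\begin{enumerate}[label={\normalfont(\roman*)}]
\item For every $h$ and every initial velocity, $\E\,\tau_\ell\le2\Theta$.
\item For $h=0$ there is an initial velocity $\sigma_*\in\Sigma$ such that,
for all $\delta,t>0$,
\[
\P_{\sigma_*}(\tau_\delta\le t)\le\frac{4mt}{(1+\lambda\delta)^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The one-particle rates satisfy
\[
\sum_{w'}q(w,w')(w'-w)=-\lambda w,\qquad\qquad
\Gamma(w):=\sum_{w'}q(w,w')(w'-w)^2\ge m.
\]
Indeed, $\Gamma\equiv4\omega$ for instantaneous tumbles, while
$\Gamma(\pm1)=\alpha$ and $\Gamma(0)=\beta$ for finite tumbles. So $v$ has
drift $-\lambda v$, and $S$ has drift $v$. By Dynkin's formula,
\[
M(t)=\lambda S(t)+v(t)
\]
is a martingale. It is square integrable because $|S(t)|$ is at most $2t$ or
$h(N_1+N_2)(t)$. Summing its squared jumps against their rates shows that
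\begin{equation}\label{eq:bracket}
M(t)^2-\int_0^t\Big(\Gamma(\sigma^1)+\Gamma(\sigma^2)
+\lambda^2h\,(u_1^2+u_2^2)\Big)\,ds
\end{equation}
is also a martingale.

(i) The process $S$ does not overshoot $\pm\ell$: it is either continuous or
moves by steps $\pm h$ with $\ell/h$ an integer. The integrand
in~\eqref{eq:bracket} is at least $2m$, so optional stopping gives
\[
2m\,\E[\tau_\ell\wedge t]\le\E\,M(\tau_\ell\wedge t)^2\le(\lambda\ell+2)^2
\le4m\Theta.
\]
Let $t\to\infty$.

(ii) Take $\sigma_*=(w,w)$ with $\Gamma(w)=m$, so that $M(0)=0$. Then
$\E\,\Gamma(\sigma^i(s))\le2m$ for all $s$. For instantaneous tumbles this is
clear. For finite tumbles, $|\sigma^i|$ is a two-state chain with jump rates
$\alpha,\beta$, and $\Gamma(\sigma^i)$ is its current jump rate. It starts in
the slower state, so it is in the other state with probability at most
$m/(\alpha+\beta)$, and
\[
\E\,\Gamma(\sigma^i(s))\le m+\max(\alpha,\beta)\,\frac m{\alpha+\beta}\le2m.
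\]
By~\eqref{eq:bracket}, $\E\,M(t)^2\le4mt$.

Just before $\tau_\delta$, the piecewise linear path $S$ moves away from $0$.
Hence $v(\tau_\delta-)$ is a nonzero integer with the sign of
$S(\tau_\delta)$, and $|M(\tau_\delta-)|\ge\lambda\delta+1$. Doob's inequality
for $M^2$ gives the claim.
\end{proof}

\section{From the lattice to the continuum}\label{sec:limit}

\subsection{Convergence of trajectories}

\begin{prop}[Scaling limit]\label{prop:limit}
Let $h>0$, let $X^h$ and $X$ have the same velocities, and set
$\Delta=x^h-x$. For all $T,\epsilon>0$,
\[
\E\,\Delta(T)^2\le\E\,\Delta(0)^2+2hT
\qquad\text{and}\qquad
\P\Big(\sup_{t\le T}|\Delta(t)|\ge\epsilon\Big)\le
\frac{\E\,\Delta(0)^2+2hT}{\epsilon^2}.
\]
\end{prop}

\begin{proof}
Between rings of the clocks, $\frac d{dt}\Delta^2\le-2v\Delta$ almost
everywhere. Equality holds when $\dot x=v$. Otherwise $\dot x=0$, and either
$x=0$, $v<0$, $\Delta\ge0$ or $x=\ell$, $v>0$, $\Delta\le0$. In both cases
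$0\le-2v\Delta$.

Since $x\in[0,\ell]$, one has $|\Pi(z)-x|\le|z-x|$ for all $z$. So at a ring of
$N_i$, the jump of $\Delta^2$ is at most $2h\,u_i(t-)\Delta(t-)+h^2$. Adding
these contributions and using $v=u_1+u_2$ gives
\[
\Delta(t)^2\le Z(t):=\Delta(0)^2+h^2(N_1+N_2)(t)
+2\sum_{i=1,2}\int_0^tu_i(s-)\Delta(s-)\,\big(h\,dN_i(s)-ds\big).
\]
The integrals are martingales because their integrands are bounded and
predictable. Thus $Z$ is a nonnegative submartingale with
$\E Z(T)=\E\,\Delta(0)^2+2hT$. The first bound follows, and Doob's inequality
gives the second.
\end{proof}

Uniform convergence in probability on compact time intervals implies
convergence in law in $\mathcal D[0,\infty)$. This proves
Theorem~\ref{thm:main}\,(1).

\begin{rem}
The rates $q$ played no role here. For velocities in $\{-1,0,1\}$,
Proposition~\ref{prop:limit} therefore gives the continuum limit for arbitrary
tumbling rates, as conjectured in~\cite[Remark~2]{GHM24}.
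\end{rem}

\subsection{Ergodicity and invariant measures}

\begin{prop}[Uniform ergodicity]\label{prop:erg}
For every $h$, including $h=0$, the process $X^h$ has a unique invariant
probability $\pi^h$, and
$\sup_\mu\tv{\mu P^h_t-\pi^h}\le2^{-\lfloor t/(10\Theta)\rfloor}$ for all
$t\ge0$.
\end{prop}

The proof couples the velocities first. The following deterministic fact then
takes care of the positions.

\begin{lem}\label{lem:merge}
Two copies of $X^h$ with the same velocities and the same clocks coincide from
time $\tau_\ell$ on.
\end{lem}

\begin{proof}
Call the two separations $y\le\tilde y$. Their order is preserved because
$\Pi$ is nondecreasing, and they stay together once they meet. Suppose they
have not met by time $t$. Then $y<\ell$ and $\tilde y>0$ on $[0,t]$. Now
$\Pi(z)\ge z$ unless $\Pi(z)=\ell$, and $\Pi(z)\le z$ unless $\Pi(z)=0$.
Induction over the jump times therefore gives
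\[
S(t)\le y(t)-y(0)<\ell\qquad\text{and}\qquad
S(t)\ge\tilde y(t)-\tilde y(0)>-\ell.
\]
This is impossible for $t=\tau_\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:erg}]
The velocity of each particle can be generated with a \emph{reset clock} of
rate $\lambda$. For instantaneous tumbles, a reset replaces the velocity by an
independent uniform sign. For finite tumbles, a reset replaces it by $0$, and
a further clock of rate $\beta$ replaces a zero velocity by an independent
uniform sign.

Run two copies of $X^h$ from arbitrary states, with all clocks and signs in
common. Their velocities agree from the time $R$ at which both particles have
been reset, and $\E R=3/(2\lambda)\le3/m\le3\Theta$. By the strong Markov
property of the velocities and clocks at $R$, Lemma~\ref{lem:merge} and
Lemma~\ref{lem:exit}\,(i), the copies merge after a further time of mean at
most $2\Theta$. By Markov's inequality they agree at time $10\Theta$ with
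probability at least $1/2$. Hence, for all probabilities $\mu,\mu'$,
\[
\tv{\mu P^h_{10\Theta}-\mu'P^h_{10\Theta}}\le\tfrac12\tv{\mu-\mu'}.
\]
The total variation metric is complete, so $P^h_{10\Theta}$ has a unique fixed
probability $\pi^h$. For every $s$, the measure $\pi^hP^h_s$ is also fixed and
thus equals $\pi^h$. Iterating the contraction gives the bound.
\end{proof}

\begin{cor}\label{cor:W}
For $h=\ell/(L-1)$ one has
$W_1(\pi^h,\pi)\le\sqrt{20\,h\,\Theta\lceil\log_2L\rceil}+(\ell+4)/L$.
\end{cor}

\begin{proof}
Start $X^h$ and $X$ from a common state of law $\pi^h$, with the same
velocities. At time $t$ their laws are $\pi^h$ and $\pi^hP_t$. The state space
has diameter at most $\ell+4$, so Propositions~\ref{prop:limit}
and~\ref{prop:erg} give
\[
W_1(\pi^h,\pi)\le\E|\Delta(t)|+(\ell+4)\tv{\pi^hP_t-\pi}
\le\sqrt{2ht}+(\ell+4)\,2^{-\lfloor t/(10\Theta)\rfloor}.
\]
Take $t=10\Theta\lceil\log_2L\rceil$.
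\end{proof}

Proposition~\ref{prop:erg} and Corollary~\ref{cor:W} together are
Theorem~\ref{thm:main}\,(2).

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(3)]
Fix $\sigma_0$ with $v(\sigma_0)\le0$ and start $X$ from $\pi$. The velocity
process is then a stationary irreducible finite chain, and it can go from
$(1,-1)$ to $\sigma_0$ within $\{v\le0\}$. So with positive probability it
equals $(1,-1)$ on $[0,\ell/2]$, stays in $\{v\le0\}$ until time $\ell$, and
ends at $\sigma_0$. On this event $X(\ell)=(0,\sigma_0)$, which is therefore an
atom of $\pi$. The argument at the endpoint $\ell$ is the same, with $(-1,1)$
in place of $(1,-1)$.
\end{proof}

\section{Mixing times}\label{sec:mix}

The upper bound in Theorem~\ref{thm:main}\,(4) is Proposition~\ref{prop:erg}
with $h=0$. For the lower bound, we start the process in an interval to which
$\pi$ gives little mass.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}\,(4)]
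Let $n=\lceil2/(1-\epsilon)\rceil\le3/(1-\epsilon)$ and $\delta=\ell/(2n)$.
The interval $(0,\ell)$ contains $n$ disjoint open intervals of length
$2\delta$. One of them, say $J$, satisfies
$\pi(J\times\Sigma)\le1/n\le(1-\epsilon)/2$.

Start $X$ at the midpoint of $J$, with the velocity $\sigma_*$ of
Lemma~\ref{lem:exit}\,(ii). Before $\tau_\delta$ there is no jamming, and
$x(t)=x(0)+S(t)\in J$. Since $1+\lambda\delta\ge(1+\lambda\ell)/(2n)$,
\[
\sup_\mu\tv{\mu P_t-\pi}\ \ge\ \P_{\sigma_*}(\tau_\delta>t)-\pi(J\times\Sigma)
\ \ge\ 1-\frac{16n^2t}{\Theta}-\frac{1-\epsilon}2 .
\]
If the left-hand side is at most $\epsilon$, then
\[
t\ge\frac{1-\epsilon}{32n^2}\,\Theta\ge\frac{(1-\epsilon)^3}{288}\,\Theta.
\qedhere
\]
\end{proof}

The two regimes of~\cite{GHM24} correspond to the two terms of
$1+\lambda\delta$ in Lemma~\ref{lem:exit}\,(ii). In the persistent regime
$\lambda\ell\ll1$, the main delay is the wait for a nonzero relative velocity.
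In the diffusive regime $\lambda\ell\gg1$, it is the time needed to travel a
distance of order $\ell$.

\appendix

\section{Explicit form of the invariant measure}

The formula for $\pi$ is known from~\cite{SEB16,SEB17,HGM23} and is tabulated
in the appendix of~\cite{GHM24}. We derive it here through distribution
functions, as is customary for fluid queues~\cite{AMS82}, so that the atoms
need no separate equations.

Let $\nu$ be the stationary law of $\sigma$, which is reversible. Under $\nu$
the two velocities are independent, and each is uniform on $\{\pm1\}$ (resp.\
has weights proportional to $\beta,2\alpha,\beta$ on $-1,0,1$). Set
\[
F(a,\sigma)=\pi([0,a]\times\{\sigma\})/\nu(\sigma)\quad\text{for }0\le a<\ell.
\]
This function determines $\pi$, the remaining mass being at $\ell$. For finite
tumbles, put
\begin{gather*}
\kappa=\sqrt{(\alpha+\beta)(2\alpha+\beta)/2},\qquad
\rho=\frac{2\kappa}{\alpha+\beta},\qquad
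\mathsf s=\sinh\frac{\kappa\ell}2,\qquad \mathsf c=\cosh\frac{\kappa\ell}2,\\
G_0(z)=\beta\rho\sinh\kappa z,\qquad
G_{\pm1}(z)=\beta(\rho\sinh\kappa z\mp\cosh\kappa z),\\
G_{\pm2}(z)=-\alpha(\rho\sinh\kappa z\mp2\cosh\kappa z).
\end{gather*}

\begin{prop}
With $z=a-\ell/2$ and $v=v(\sigma)$, one has
\[
F(a,\sigma)=\tfrac12+A(\lambda z-v)+B\,G_v(z).
\]
For the CITP, $A=1/(\lambda\ell+4)$ and $B=0$. For the CFTP, $A=KB$, where
\[
K=2\kappa\mathsf s+(2\alpha+\beta)\mathsf c,\qquad
1/B=(\alpha\ell+2)K+2\beta(\rho\mathsf s+\mathsf c).
\]
\end{prop}

\begin{proof}
\underline{Equations for $F$.}
Fix $\sigma_0\in\Sigma$ and $\varphi\in C([0,\ell])$. Apply Dynkin's formula
under $\pi$ to the function $1_{\{\sigma=\sigma_0\}}\int_x^\ell\varphi$. By
Fubini's theorem and the reversibility of $\nu$,
\[
v(\sigma_0)\int_I\varphi(x)\,\pi(dx\times\{\sigma_0\})
=\nu(\sigma_0)\int_0^\ell\varphi(a)\,\Q F(a,\sigma_0)\,da,
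\]
where $I=[0,\ell)$ if $v(\sigma_0)>0$ and $I=(0,\ell]$ otherwise. As
$\varphi$ is arbitrary, $F(\cdot,\sigma)$ is absolutely continuous when
$v(\sigma)\ne0$, and
\begin{equation}\label{eq:bvp}
v\,\partial_aF=\Q F\ \text{ a.e.},\qquad
F(0,\sigma)=0\ \text{ if }v>0,\qquad
F(\ell-,\sigma)=1\ \text{ if }v<0.
\end{equation}
Here $v\,\partial_aF$ is read as $0$ when $v=0$.

\underline{Uniqueness.}
Let $D$ be the difference of two right-continuous solutions, and let
$g(a)=\sum_\sigma\nu(\sigma)v(\sigma)D(a,\sigma)^2$. The boundary conditions
give $g(0)\le0\le g(\ell-)$, while
\[
g'(a)=-\sum_{\sigma,\sigma'}\nu(\sigma)\Q(\sigma,\sigma')
\big(D(a,\sigma')-D(a,\sigma)\big)^2\le0.
\]
So $g'=0$ a.e., and by irreducibility $D(a,\cdot)$ is constant for a.e.\ $a$.
Then $v\,\partial_aD=\Q D=0$. The components with $v>0$ vanish at $0$, hence
everywhere, and so $D=0$.

\underline{Verification.}
Constants solve the differential equation, and so does $\lambda z-v$ because
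$\Q v=-\lambda v$. For finite tumbles, a function $G_v(z)$ solves it exactly
when
\begin{gather*}
2G_0=G_1+G_{-1},\qquad \pm G_{\pm2}'=\alpha(G_{\pm1}-G_{\pm2}),\\
\pm G_{\pm1}'=(\alpha+\tfrac\beta2)(G_0-G_{\pm1})
+\tfrac\beta2(G_{\pm2}-G_{\pm1}).
\end{gather*}
The functions above satisfy these equations, since $\kappa\rho=2\alpha+\beta$
and $\rho(\alpha+\beta)=2\kappa$. The proposed $F$ changes into $1-F$ under
$(z,v)\mapsto(-z,-v)$, so only the boundary conditions at $a=0$ remain. They
read $A(\lambda\ell/2+2)=1/2$ for the CITP, and
\[
A\Big(\frac{\alpha\ell}2+1\Big)+B\beta(\rho\mathsf s+\mathsf c)=\frac12
=A\Big(\frac{\alpha\ell}2+2\Big)-B\alpha(\rho\mathsf s+2\mathsf c)
\]
for the CFTP. The stated constants solve them.
\end{proof}

\end{document}
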